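\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\re}{Re}
\newcommand{\plim}{p\text{-}\!\lim}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{prob}[defin]{Problem}

\title[The Scarborough--Stone problem for groups]{Forcing a classification of separable sequentially compact groups, and the Scarborough--Stone problem for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Scarborough--Stone problem for topological groups is independent of ZFC. After adding at least $\omega_2$ random reals to Laver's model, every separable sequentially compact group, Abelian or not, is compact and metrizable. Hence all products of sequentially compact groups are countably compact in that model. Under CH, we construct a separable sequentially compact Abelian group whose $2^{\mathfrak c}$-th power is not countably compact. In particular, the group case of a question of Corral, Dow and Szeptycki is also independent of ZFC.
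\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

Pseudocompactness is preserved by arbitrary products of topological groups, by a theorem of Comfort and Ross \cite{CR}. For sequential compactness, the effect of the group structure can be tested by three questions.

1) Is every product of sequentially compact groups countably compact?

2) Is every power of a separable sequentially compact group countably compact?

3) Is every separable sequentially compact group compact?

Question 1 is the group case of a problem that Scarborough and Stone \cite{SS} posed in 1966. They showed that the answer is positive for products of at most $\omega_1$ spaces.

\begin{prob}[Scarborough and Stone]\label{prob.ss}
Is every product of sequentially compact spaces countably compact?
\end{prob}

Nyikos and Vaughan \cite{NV} found Hausdorff counterexamples in ZFC. Regular counterexamples have been obtained from additional hypotheses, for instance by van Douwen \cite{vD} from $\mathfrak b=\mathfrak c$, and by forcing (see Dow \cite{Dow}). In the positive direction, Nyikos, Soukup and Veli\v ckovi\'c \cite{NSV} showed that PFA gives an affirmative answer for hereditarily normal spaces.

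Question 2 is the group case of Question 1 of Corral, Dow and Szeptycki \cite{CDS}, who study powers of separable sequentially compact spaces.

A positive answer to Question 3 gives a positive answer to the other two. The closest earlier work concerns \emph{sequential} groups. Hru\v s\'ak and Ramos-Garc\'ia \cite{HR} solved Malykhin's problem with a model in which separable Fr\'echet groups are metrizable. Developing their method, Shibakov showed that consistently countably compact sequential groups are Fr\'echet \cite{Sh1}, and that consistently countable precompact sequential groups are metrizable \cite{Sh2}. This line of work led to the Invariant Ideal Axiom of Hru\v s\'ak and Shibakov \cite{HS}. In the opposite direction, Shakhmatov and Shibakov \cite{ShSh} used $\diamondsuit$ to build countably compact sequential groups that are not Fr\'echet, and these yield a consistent negative answer to Question 3. Countably compact sequential groups are sequentially compact. However, sequential compactness does not say that sequences determine the topology, so the metrization theorems above do not apply to it.

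We prove that all three questions are independent of ZFC (Corollary \ref{cor.independence}). We know of no earlier consistent positive answer to any of them, and of no earlier counterexample to the first two. We do not settle Problem \ref{prob.ss} for arbitrary regular spaces.

Our starting point is the partial order used by Bellini, Rodrigues and Tomita \cite{BRT} to force countably compact group topologies with a convergent sequence. It descends from the one of Koszmider, Tomita and Watson \cite{KTW}. A condition in \cite{BRT} is a homomorphism from a piece of a fixed group into a metrizable torus, together with countably many promises of convergence. Unused coordinates of the group supply the limits, and the torus grows by characters that respect all the promises. One distinguished family of sequences converges in the final topology, while the other promises are weakened along the way and leave only accumulation points. For our counterexample we make \emph{every} promise permanent, while keeping one ultrafilter limit out of the group. For the positive answers we show that, in a suitable model, uncountably many characters cannot keep such a promise for any subsequence of a random sequence.

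\subsection{Basic results, notation and terminology}

Topological groups are Hausdorff. A space is \emph{sequentially compact} if each sequence in it has a convergent subsequence, and \emph{$\omega$-bounded} if each countable subset has compact closure. By Tychonoff's theorem, products of $\omega$-bounded spaces are $\omega$-bounded, and therefore countably compact. A space is \emph{sequential} if its sequentially closed subsets are closed. A group is \emph{precompact} if it is a dense subgroup of a compact group, called its completion. Countably compact groups, and in particular sequentially compact groups, are precompact \cite{CR}.

We write $\omega^*$ for the set of free ultrafilters on $\omega$.

\begin{defin}[\cite{Be}]
Let $p\in\omega^*$. We write $x=\plim x_n$ if $\{n:x_n\in U\}\in p$ for each neighborhood $U$ of $x$. A space is \emph{$p$-compact} if all of its sequences have $p$-limits in it.
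\end{defin}

\begin{prop}[\cite{GS}]\label{prop.power}
If a Hausdorff space $G$ is not $p$-compact for any $p\in\omega^*$, then $G^{2^{\mathfrak c}}$ is not countably compact.\qed
\end{prop}

We identify $2$ with the two-element group. The support of $x\in 2^A$ is $\supp x=\{a\in A:x(a)=1\}$. The subgroups of elements with finite and with countable support are denoted by $2^{(A)}$ and $\Sigma(A)$. Every sequence in $\Sigma(A)$ lies in a compact metrizable subgroup of $\Sigma(A)$. In an Abelian topological group, the sum of two sequentially compact subgroups is sequentially compact.

The following consequences of Pontryagin duality and of the Peter--Weyl theorem can be found in \cite{HM}.

\begin{prop}\label{prop.compact}
Let $K$ be a compact group.
\begin{enumerate}
\item If $K$ is Boolean, $C$ is a closed subgroup and $y\in K\setminus C$, then some continuous homomorphism $K\to2$ vanishes on $C$ but not at $y$.
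\item If $K$ is Boolean of weight $\omega_1$, then it is topologically isomorphic to $2^{\omega_1}$.
\item If $K$ is not metrizable, then it has uncountably many continuous finite-dimensional irreducible unitary representations with pairwise distinct characters.\qed
\end{enumerate}
\end{prop}

Let $\mathbb B_J$ be the measure algebra of $2^J$ with the product measure. We need these standard facts (see \cite{Ku} and \cite{BJ}).

\begin{prop}\label{prop.random}
Let $r\in2^\kappa$ be $\mathbb B_\kappa$-generic over $\mathbf V$. Then $\mathbf V$ and $\mathbf V[r]$ have the same cardinals, and:
\begin{enumerate}
\item every sequence of positive reals in $\mathbf V[r]$ is bounded below, term by term, by such a sequence in $\mathbf V$;
\item every subset of $\omega_1$ in $\mathbf V[r]$ lies in $\mathbf V[r|_I]$ for some $I\subseteq\kappa$ in $\mathbf V$ with $|I|\le\omega_1$;
\item for each $I\subseteq\kappa$ in $\mathbf V$, the model $\mathbf V[r]$ is a generic extension of $\mathbf V[r|_I]$ by the algebra $\mathbb B_{\kappa\setminus I}$ of $\mathbf V[r|_I]$.\qed
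\end{enumerate}
\end{prop}

A metric space has \emph{strong measure zero} if, for each sequence $(\varepsilon_l:l\in\omega)$ of positive reals, it is a union of sets $U_l$ with diameter at most $\varepsilon_l$. The \emph{Borel Conjecture} says that every strong measure zero set of reals is countable. Laver \cite{La} proved its consistency by a countable support iteration of length $\omega_2$ over a model of CH. The resulting extension is called \emph{Laver's model}.

\begin{teo}[Judah, Shelah and Woodin \cite{JSW}]\label{teo.jsw}
For every infinite cardinal $\kappa$, the Borel Conjecture holds in the extension of Laver's model by $\mathbb B_\kappa$.\qed
\end{teo}

\begin{teo}[Carlson \cite{Ca}]\label{teo.carlson}
The Borel Conjecture implies that every separable metric space of strong measure zero is countable.\qed
\end{teo}

\section{The groups for the constructions}

Let $B_0=2^{(\omega)}\times2^\omega$, regarded as a subgroup of $2^{\omega+\omega}$. For $0<\xi<\omega_1$, let $B_\xi$ be a Boolean group of cardinality $\mathfrak c$. We define the abstract groups
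\[
\mathbf X=\bigoplus_{\xi<\omega_1}B_\xi
\qquad\text{and}\qquad
\mathbf X_\beta=\bigoplus_{\xi<\beta}B_\xi\quad(\beta<\omega_1).
\]
Let $h_n\in B_0$ be the characteristic function of $\{0,\dots,n\}$. In $2^{\omega+\omega}$, the sequence $(h_n:n\in\omega)$ converges to the characteristic function of $\omega$, which is not in $B_0$.

\subsection{Structure of the article}

In Section \ref{sec.ch} we fix $p\in\omega^*$ and use CH to embed $\mathbf X$ into $2^{\omega_1}$. The image is sequentially compact and omits the $p$-limit of the image of $(h_n:n\in\omega)$. We then place these groups on almost disjoint sets of coordinates, and obtain one separable group that works for all $p$.

Section \ref{sec.random} does not depend on Section \ref{sec.ch}. There we start from a set of characters of a countable group which does not have strong measure zero. We show that a random real adds a sequence with no subsequence that is Cauchy for a group topology making these characters continuous. In Section \ref{sec.class} we combine this with the Borel Conjecture to get the classification and the independence results.

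\subsection{More notation}

Groups that may be non-Abelian are written multiplicatively, with neutral element $e$. Let $D=\{a_n:n\in\omega\}$ be a countable group and let $d\geq1$. The homomorphisms from $D$ into the unitary group $U(d)$ form a closed subset $R_d(D)$ of the compact metrizable space $U(d)^D$. The \emph{character} of $\pi\in R_d(D)$ is $\chi_\pi=\tr\circ\,\pi$. Thus $|\chi_\pi|\le d$ and $\chi_\pi(e)=d$.

Let $\Irr_d(D)$ be the set of characters of irreducible members of $R_d(D)$, with the separable metric
\[
\varrho(\chi,\chi')=\sum_{n\in\omega}2^{-n}|\chi(a_n)-\chi'(a_n)|.
\]
The map $\pi\mapsto\chi_\pi$ is continuous for this metric. We call $Z\subseteq\Irr_d(D)$ \emph{tame} if $Z=\{\chi_\pi:\pi\in Y\}$ for a compact set $Y\subseteq R_d(D)$ of irreducible representations.

\begin{lem}\label{lem.tame}
$\Irr_d(D)$ is a countable union of tame sets.
\end{lem}

\begin{proof}
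By Burnside's theorem, $\pi$ is irreducible if and only if $\pi[D]$ contains $d^2$ linearly independent matrices. So the irreducible representations form an open, hence $\sigma$-compact, subset of $R_d(D)$.
\end{proof}

\section{The partial order and the topology under CH}\label{sec.ch}

\subsection{Homomorphisms on \texorpdfstring{$\sigma$}{sigma}-compact groups}

In the next two lemmas, $\alpha$ is a countable ordinal, $C_0\subseteq C_1\subseteq\cdots$ are closed subgroups of $2^\alpha$ with union $V$, and $(v_n:n\in\omega)$ is a sequence in $V$ converging to some $y\in2^\alpha$. The first lemma takes the place of the proposition on countable homomorphisms in \cite{BRT}.

\begin{lem}\label{lem.hom}
If $y\notin V$, then there is a homomorphism $\rho:V\to2$ which is continuous on each $C_j$ and such that $(\rho(v_n):n\in\omega)$ takes both values infinitely often.
\end{lem}

\begin{proof}
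We define continuous homomorphisms $\psi_k:2^\alpha\to2$ and integers $j_k,n_k$, starting with $\psi_0=0$ and $j_0=n_0=0$. Suppose they are defined for $k$. By Proposition \ref{prop.compact}(1), there is a continuous homomorphism $\theta:2^\alpha\to2$ that vanishes on $C_{j_k}$ and has $\theta(y)=1$. Let $\psi_{k+1}$ be the one among $\psi_k$ and $\psi_k+\theta$ whose value at $y$ is $k\bmod 2$. Choose $n_{k+1}>n_k$ with $\psi_{k+1}(v_{n_{k+1}})=\psi_{k+1}(y)$, and then $j_{k+1}>j_k$ with $v_{n_{k+1}}\in C_{j_{k+1}}$.

For $l\geq k$, the maps $\psi_l$ and $\psi_k$ agree on $C_{j_k}$. Hence $\rho=\bigcup_k\psi_k|_{C_{j_k}}$ is a homomorphism on $V$ which is continuous on each $C_j$, and $\rho(v_{n_{k+1}})=k\bmod2$.
\end{proof}

\begin{lem}\label{lem.thin}
Let $z\in2^\alpha$ satisfy $z\notin V$ and $y+z\notin V$. Then there is a closed subgroup $L$ of $2^\alpha$ such that $v_n\in L$ for infinitely many $n$ and $z\notin V+L$.
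\end{lem}

\begin{proof}
Put $j_0=0$. Given $j_k$, choose a continuous homomorphism $\theta_k:2^\alpha\to2$ that vanishes on the closed subgroup $C_{j_k}+\{0,y\}$ and has $\theta_k(z)=1$. Since $\theta_0,\dots,\theta_k$ vanish at $y$, they all vanish at $v_{n_k}$ for some $n_k$ larger than the previously chosen indices. Take $j_{k+1}>j_k$ with $v_{n_k}\in C_{j_{k+1}}$.

Let $L$ be the closed subgroup generated by $\{v_{n_i}:i\in\omega\}$, and fix $k$. For $i\geq k$ we have $\theta_k(v_{n_i})=0$ by the choice of $n_i$. For $i<k$ the same holds because $v_{n_i}\in C_{j_k}$. So $\theta_k$ vanishes on $C_{j_k}+L$, and $z\notin C_{j_k}+L$. As $k$ was arbitrary, $z\notin V+L$.
\end{proof}

Fix $p\in\omega^*$ for the rest of this subsection. The promises in our conditions are subgroups that must remain compact.

\begin{defin}\label{def.order}
The set $\mathcal P$ consists of the tuples $q=(\beta,\alpha,\phi,\mathcal C)$ such that:
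\begin{itemize}
\item $1\le\beta<\omega_1$ and $\omega\le\alpha<\omega_1$,
\item $\phi:\mathbf X_\beta\to2^\alpha$ is an injective homomorphism,
\item $\mathcal C$ is a countable, upward directed family of subgroups with union $\mathbf X_\beta$,
\item $\phi[C]$ is compact for each $C\in\mathcal C$,
\item the point $z^q=\plim\phi(h_n)$ of $2^\alpha$ is not in $V^q=\phi[\mathbf X_\beta]$.
\end{itemize}
The components of $q$ are written $\beta^q,\alpha^q,\phi^q,\mathcal C^q$. We put $r\le q$ if:
\begin{enumerate}
\item $\beta^r\geq\beta^q$, $\alpha^r\geq\alpha^q$ and $\mathcal C^r\supseteq\mathcal C^q$,
\item $\phi^r(x)|_{\alpha^q}=\phi^q(x)$ for all $x\in\mathbf X_{\beta^q}$.
\end{enumerate}
\end{defin}

The inclusion of $B_0$ in $2^{\omega+\omega}$, with the subgroups $\{x\in B_0:\supp x\cap\omega\subseteq n\}$ for $n\in\omega$, gives a condition. So $\mathcal P\neq\emptyset$. Note that $r\le q$ implies $z^r|_{\alpha^q}=z^q$. Also, $\mathcal C^q$ has an increasing cofinal sequence, and the images of its terms put $V^q$ in the setting of Lemmas \ref{lem.hom} and \ref{lem.thin}.

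\begin{prop}\label{prop.limit}
Let $(q_t:t<\lambda)$ be a decreasing sequence in $\mathcal P$, where $0<\lambda\le\omega_1$. Let $\beta=\sup_t\beta^{q_t}$, $\alpha=\sup_t\alpha^{q_t}$ and $\mathcal C=\bigcup_t\mathcal C^{q_t}$. Define $\phi:\bigcup_t\mathbf X_{\beta^{q_t}}\to2^\alpha$ by $\phi(x)(\xi)=\phi^{q_t}(x)(\xi)$, for any $t$ for which the right side is defined. Then:
\begin{enumerate}
\item $\phi$ is an injective homomorphism,
\item $\phi[C]$ is compact and metrizable for each $C\in\mathcal C$,
\item $\plim\phi(h_n)$ is not in the range of $\phi$.
\end{enumerate}
In particular, $\mathcal P$ is $\omega_1$-closed.
\end{prop}

\begin{proof}
The definition of the order shows that $\phi$ is well defined and gives (1).

For (2), let $C\in\mathcal C^{q_s}$. If $t\geq s$, restriction to $\alpha^{q_s}$ is a continuous bijection from the compact space $\phi^{q_t}[C]$ onto $\phi^{q_s}[C]$, so it is a homeomorphism. Hence each coordinate of the bijection $\phi\circ(\phi^{q_s})^{-1}:\phi^{q_s}[C]\to\phi[C]$ is continuous. Its domain is compact and metrizable, so it is a homeomorphism.

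For (3), if $\plim\phi(h_n)=\phi(x)$ with $x\in\mathbf X_{\beta^{q_t}}$, then $z^{q_t}=\phi^{q_t}(x)$, which is impossible.

Finally, if $\lambda$ is countable, then $(\beta,\alpha,\phi,\mathcal C)$ is a condition below every $q_t$.
\end{proof}

\begin{lem}\label{lem.pad}
Let $q\in\mathcal P$, and let $L$ be a closed subgroup of $2^{\alpha^q}$ with $z^q\notin V^q+L$. Then there is $r\le q$ such that $\beta^r=\beta^q+1$, $\alpha^r=\alpha^q+\omega$ and some member of $\mathcal C^r$ contains $(\phi^q)^{-1}[L]$.
\end{lem}

\begin{proof}
Let $V'=(V^q+L)\times2^\omega\subseteq2^{\alpha^q+\omega}$. As a vector space over $2$, the subgroup $V^q\times\{0\}$ has codimension $\mathfrak c$ in $V'$. So $x\mapsto(\phi^q(x),0)$ extends to an isomorphism $\phi^r$ from $\mathbf X_{\beta^q+1}=\mathbf X_{\beta^q}\oplus B_{\beta^q}$ onto $V'$. For $C\in\mathcal C^q$, let
\[
C^+=(\phi^r)^{-1}\big[(\phi^q[C]+L)\times2^\omega\big].
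\]
This subgroup contains $C$ and $(\phi^q)^{-1}[L]$. The family $\mathcal C^r=\mathcal C^q\cup\{C^+:C\in\mathcal C^q\}$ is countable and directed, it covers $\mathbf X_{\beta^q+1}$, and its members have compact images under $\phi^r$. Finally, $z^r=(z^q,0)\notin V'$.
\end{proof}

\begin{prop}\label{prop.long}
For each $\gamma<\omega_1$, the set $\mathcal A_\gamma=\{q\in\mathcal P:\beta^q\geq\gamma,\ \alpha^q\geq\gamma\}$ is dense.
\end{prop}

\begin{proof}
Use induction on $\gamma$. At successor steps apply Lemma \ref{lem.pad} with $L=\{0\}$, and at limit steps apply Proposition \ref{prop.limit}.
\end{proof}

\begin{prop}\label{prop.seq}
For each $g:\omega\to\mathbf X$, the set
\[
\mathcal S_g=\{q\in\mathcal P: g^{-1}[C]\text{ is infinite for some }C\in\mathcal C^q\}
\]
is dense.
\end{prop}

\begin{proof}
Let $q=(\beta,\alpha,\phi,\mathcal C)\in\mathcal P$. We are free to extend $q$ and to replace $g$ by a subsequence. By Proposition \ref{prop.long} we may assume that $g$ takes values in $\mathbf X_\beta$. Since $2^\alpha$ is compact and metrizable, we may also assume that $v_n=\phi(g(n))$ converges to some $y\in2^\alpha$.

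We first arrange that $y+z^q\notin V^q$. Suppose that $v=y+z^q$ is in $V^q$. Then $y\notin V^q$, because $z^q\notin V^q$. Take $\rho:V^q\to2$ from Lemma \ref{lem.hom} and let $\phi'(x)=(\phi(x),\rho(\phi(x)))\in2^{\alpha+1}$. For $C\in\mathcal C$, the set $\phi'[C]$ is the graph of a continuous function on $\phi[C]$, so it is compact. Moreover, $\plim\phi'(h_n)=(z^q,s)$ for some $s\in2$, and this point is outside the range of $\phi'$. Thus $q'=(\beta,\alpha+1,\phi',\mathcal C)$ is a condition below $q$.

Let $t=1+s+\rho(v)$ and pass to a subsequence on which $\rho(v_n)=t$. Then $\phi'(g(n))$ converges to $y'=(y,t)$. The point
\[
y'+z^{q'}=(v,1+\rho(v))
\]
is not in $V^{q'}$, which is the graph of $\rho$. We replace $q$ and $y$ by $q'$ and $y'$.

Now Lemma \ref{lem.thin} gives a closed subgroup $L$ which contains $\phi^q(g(n))$ for infinitely many $n$ and satisfies $z^q\notin V^q+L$. The extension given by Lemma \ref{lem.pad} is in $\mathcal S_g$.
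\end{proof}

\begin{teo}\label{teo.one}
Assume CH and let $p\in\omega^*$. There is an injective homomorphism $\Phi:\mathbf X\to2^{\omega_1}$ such that $\Phi[\mathbf X]$ is sequentially compact and $\plim\Phi(h_n)\notin\Phi[\mathbf X]$.
\end{teo}

\begin{proof}
There are $\mathfrak c=\omega_1$ sequences in $\mathbf X$. Since $\mathcal P$ is $\omega_1$-closed, some decreasing $\omega_1$-sequence of conditions meets all the sets $\mathcal A_\gamma$ and $\mathcal S_g$. Let $\Phi$ be the map that Proposition \ref{prop.limit} associates to it. Because of the sets $\mathcal A_\gamma$, it maps all of $\mathbf X$ into $2^{\omega_1}$. Because of the sets $\mathcal S_g$ and item (2), every sequence in $\Phi[\mathbf X]$ has a subsequence inside a compact metrizable subgroup of $\Phi[\mathbf X]$. Items (1) and (3) give the remaining assertions.
\end{proof}

\subsection{One separable group for all ultrafilters}

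The product over $p\in\omega^*$ of the groups in Theorem \ref{teo.one} already answers Question 1 under CH. For Question 2 we need two modifications of these groups.

\begin{lem}\label{lem.modify}
Assume CH and let $A$ be a set of cardinality $\omega_1$.
\begin{enumerate}
\item $2^A$ has a dense, separable, sequentially compact subgroup of cardinality at most $\mathfrak c$.
\item For each $p\in\omega^*$, there is a sequentially compact subgroup of $2^A$ which contains $\Sigma(A)$ and is not $p$-compact.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $p\in\omega^*$, take $\Phi$ from Theorem \ref{teo.one}, and let $z=\plim\Phi(h_n)$.

(1) Let $K$ be the closed subgroup of $2^{\omega_1}$ generated by $\{\Phi(h_n):n\in\omega\}$, and let $H=K\cap\Phi[\mathbf X]$. Then $H$ is separable, sequentially compact and dense in $K$, and $|H|\le\mathfrak c$. Since $z\in K\setminus H$, the group $H$ is not closed in $K$, so $K$ is not metrizable. By Proposition \ref{prop.compact}(2), $K$ is topologically isomorphic to $2^A$.

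(2) We may take $A=\omega_1\times\omega_1$. Define a continuous homomorphism $\Delta:2^{\omega_1}\to2^A$ by $\Delta(x)(\xi,\eta)=x(\xi)$. Note that $\Delta(x)\in\Sigma(A)$ only if $x=0$. The group $\Delta[\Phi[\mathbf X]]+\Sigma(A)$ is sequentially compact. It does not contain $\Delta(z)=\plim\Delta(\Phi(h_n))$, since $\Delta(z+\Phi(x))\in\Sigma(A)$ would give $z=\Phi(x)$.
\end{proof}

\begin{teo}\label{teo.ch}
Assume CH. Then $2^{\omega_1}$ has a dense, separable, sequentially compact subgroup $G$ of cardinality $2^{\mathfrak c}$ which is not $p$-compact for any $p\in\omega^*$. Consequently, $G^{2^{\mathfrak c}}$ is not countably compact.
\end{teo}

\begin{proof}
By CH, the tree $T=2^{<\omega_1}$ has cardinality $\omega_1$, so we may work in $2^T$. This tree has $2^{\mathfrak c}$ uncountable branches. Enumerate them without repetitions as $(A_i:i\in I)$, where $I$ is the product of $\omega^*$ and the cardinal $2^{\mathfrak c}$. Distinct branches have countable intersection. We identify $2^{A_i}$ with $\{x\in2^T:\supp x\subseteq A_i\}$.

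For $i=(p,\eta)\in I$, Lemma \ref{lem.modify}(2) gives a sequentially compact group $G_i$ with $\Sigma(A_i)\subseteq G_i\subseteq2^{A_i}$, and a point $z_i\in2^{A_i}\setminus G_i$ which is the $p$-limit of a sequence in $G_i$. Let $N$ be the group of all $x\in2^T$ such that:
\begin{enumerate}[label=\alph*)]
\item $\supp x$ is covered by countably many of the sets $A_i$, and
\item $x|_{A_i}\in G_i$ for every $i\in I$.
\end{enumerate}
If $x\in G_i$ and $j\neq i$, then $x|_{A_j}\in\Sigma(A_j)$. So $G_i\subseteq N$.

$N$ is sequentially compact: given a sequence in $N$, take a countable $J\subseteq I$ such that $\bigcup_{j\in J}A_j$ covers the supports of its terms. By diagonalization, there is a subsequence whose restrictions to $A_j$ converge in $G_j$ for each $j\in J$. This subsequence converges in $2^T$ to a point $x$ supported in $\bigcup_{j\in J}A_j$. Condition b) holds for $i\in J$ by construction. It holds for $i\notin J$ because then $x|_{A_i}\in\Sigma(A_i)$. So $x\in N$.

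Take $H\subseteq2^T$ as in Lemma \ref{lem.modify}(1) and let $G=N+H$. This group is sequentially compact. Since it contains $H$, it is separable and dense in $2^T$.

$G$ is not $p$-compact for any $p$: if $i\neq j$, then $(z_i+z_j)|_{A_i}$ lies in $z_i+\Sigma(A_i)$, which is disjoint from $G_i$. So the points $z_i$ lie in distinct cosets of $N$. As $G$ is a union of at most $\mathfrak c$ cosets of $N$, it contains at most $\mathfrak c$ of them. Hence for each $p$ there is $\eta<2^{\mathfrak c}$ with $z_{(p,\eta)}\notin G$, and this point is the $p$-limit in $2^T$ of a sequence in $G$.

Finally, $\Sigma(A_i)$ is $p$-compact for every $p$, so each $G_i$ has an element with uncountable support. These elements are distinct for distinct $i$, which gives $|G|=2^{\mathfrak c}$. The last assertion follows from Proposition \ref{prop.power}.
\end{proof}

\section{Random sequences}\label{sec.random}

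In this section we work in ZFC. We fix a countable group $D$, an integer $d\geq1$ and a tame set $Z\subseteq\Irr_d(D)$.

\subsection{Almost orthogonal characters}

The first lemma is a uniform version of the argument of Kawada and It\^o \cite{KI} for the convergence of convolution powers to Haar measure. The second is the usual Bessel-type estimate for almost orthogonal functions.

\begin{lem}\label{lem.orth}
For all $\delta,\eta>0$ there is a probability measure $\nu$ on $D$ such that
\[
\Big|\sum_{x\in D}\nu(x)\,\chi(gx)\,\overline{\chi'(gx)}\Big|\le\eta
\]
whenever $g\in D$ and $\chi,\chi'\in Z$ satisfy $\varrho(\chi,\chi')\geq\delta$.
\end{lem}

\begin{proof}
Let $Y$ be a compact set witnessing that $Z$ is tame. The set $F=\{(\pi,\sigma)\in Y^2:\varrho(\chi_\pi,\chi_\sigma)\geq\delta\}$ is compact, and we may assume that it is non-empty. Fix a probability measure $\mu$ on $D$ that gives positive mass to each point. For $(\pi,\sigma)\in F$, consider the unitary representation $\tau=\pi\otimes\overline\sigma$ and the operator
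\[
M(\pi,\sigma)=\sum_{x\in D}\mu(x)\tau(x).
\]
The series converges uniformly, so $M$ is continuous on $F$. Clearly $\|M(\pi,\sigma)\|\le1$.

Suppose that $\|M(\pi,\sigma)\|=1$. Take a unit vector $v$ such that $v'=M(\pi,\sigma)v$ has norm $1$. The numbers $\re\langle\tau(x)v,v'\rangle$ are at most $1$ and have $\mu$-average $1$. Hence $\tau(x)v=v'$ for every $x$. Taking $x=e$ gives $v'=v$, so $v$ is $\tau$-invariant. A non-zero invariant vector of $\pi\otimes\overline\sigma$ corresponds to a non-zero intertwining operator between $\sigma$ and $\pi$. By Schur's lemma these representations are equivalent, contradicting $\chi_\pi\neq\chi_\sigma$.

By compactness, there is $\theta<1$ with $\|M\|\le\theta$ on $F$. Choose $k\geq1$ with $d^2\theta^k\le\eta$, and let $\nu$ be the $k$-th convolution power of $\mu$. Since $\tr\tau(x)=\chi_\pi(x)\overline{\chi_\sigma(x)}$, for $(\pi,\sigma)\in F$ and $g\in D$ we get
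\[
\Big|\sum_{x\in D}\nu(x)\chi_\pi(gx)\overline{\chi_\sigma(gx)}\Big|
=\big|\tr\big(\tau(g)M(\pi,\sigma)^k\big)\big|\le d^2\theta^k\le\eta.\qedhere
\]
\end{proof}

\begin{lem}\label{lem.bessel}
Let $\gamma,\delta>0$, and let $\zeta$ be a $D$-valued random variable on a probability space $(\Omega,P)$. Suppose that
\[
\Big|\int_\Omega\chi(\zeta)\overline{\chi'(\zeta)}\,dP\Big|\le\frac{\gamma^2}{2}
\]
whenever $\chi,\chi'\in Z$ and $\varrho(\chi,\chi')\geq\delta$. Then, for every event $E$, the set
\[
\Big\{\chi\in Z:\re\int_E\chi(\zeta)\,dP\geq\gamma\Big\}
\]
is covered by at most $2d^2/\gamma^2$ balls of radius $\delta$.
\end{lem}

\begin{proof}
Let $\chi_1,\dots,\chi_m$ be members of this set with pairwise distances at least $\delta$. By the Cauchy--Schwarz inequality,
\[
m^2\gamma^2\le\Big|\int_E\sum_{l=1}^m\chi_l(\zeta)\,dP\Big|^2
\le\int_\Omega\Big|\sum_{l=1}^m\chi_l(\zeta)\Big|^2dP
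\le md^2+\frac{m^2\gamma^2}{2}.
\]
So $m\le2d^2/\gamma^2$. If $m$ is as large as possible, the balls of radius $\delta$ centered at $\chi_1,\dots,\chi_m$ cover the set.
\end{proof}

The number of balls does not depend on $\delta$. This is what lets us use strong measure zero.

\subsection{The sequence in the forcing extension}

\begin{defin}
Let $(x_n:n\in\omega)$ be a sequence in $D$. A \emph{derived sequence} of it is a sequence $(u_kx_{n_k}:k\in\omega)$, where $n_0<n_1<\cdots$ and each $u_k$ is a product of at most three elements of $\{x_m,x_m^{-1}:m<n_k\}$. Repetitions and the empty product are allowed.
\end{defin}

\begin{teo}\label{teo.random}
Suppose that $X\subseteq Z$ does not have strong measure zero for $\varrho$, and let $J$ be infinite. Then $\mathbb B_J$ forces that there is a sequence in $D$ with the following property:
\begin{itemize}
\item[$(\star)$] for each of its derived sequences $(y_k:k\in\omega)$, there is $\chi\in X$ such that $(\chi(y_k):k\in\omega)$ does not converge to $d$.
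\end{itemize}
\end{teo}

\begin{proof}
Fix positive reals $(\varepsilon_l:l\in\omega)$ such that $X$ cannot be covered by sets $U_l$ of diameter at most $\varepsilon_l$. Let $\gamma_i=2^{-i}$. Partition $\omega$ into finite sets $F_i$ $(i\in\omega)$ with $|F_i|=(i+1)\cdot2d^2/\gamma_i^2$, and let $\delta_i=\frac12\min\{\varepsilon_l:l\in F_i\}$. These choices ensure that:
\begin{itemize}
\item[$(\dagger)$] if each set $W_i\subseteq Z$ is covered by at most $|F_i|$ balls of radius $\delta_i$, then $X\not\subseteq\bigcup_{i\in\omega}W_i$.
\end{itemize}

\emph{The sequence.} List without repetitions, as $((n(i),w_i):i\in\omega)$, all pairs $(n,w)$ where $n\in\omega$ and $w$ is a word of length at most three in the letters $t_m,t_m^{-1}$ $(m<n)$. Each $n$ equals $n(i)$ for only finitely many $i$. So there is a measure $\nu_n$ which satisfies Lemma \ref{lem.orth} with $\delta=\delta_i$ and $\eta=\gamma_i^2/2$, simultaneously for all $i$ with $n(i)=n$.

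Let $P$ be the product measure on $\Omega=2^J$. Since $J$ is infinite, there are independent random variables $x_n:\Omega\to D$ such that $x_n$ has distribution $\nu_n$. Put
\[
\zeta_i=w_i(x_0,\dots,x_{n(i)-1})\,x_{n(i)}.
\]
The first factor is independent of $x_{n(i)}$. Conditioning on its value $g$ and using the choice of $\nu_{n(i)}$, we see that $\zeta_i$ satisfies the hypothesis of Lemma \ref{lem.bessel} with $\gamma_i$ and $\delta_i$.

As usual, $D$-valued random variables serve as $\mathbb B_J$-names for elements of $D$. We claim that $(x_n:n\in\omega)$ is forced to satisfy $(\star)$.

\emph{Selecting terms.} Suppose not. Every derived sequence has the form $(\zeta_{i_k}:k\in\omega)$ with distinct indices $i_k$. So there are a set $b\subseteq\Omega$ of positive measure and a name $\dot A$ such that $b$ forces:
\begin{center}
$\dot A\subseteq\omega$ is infinite, and $(\chi(\zeta_i):i\in\dot A)$ converges to $d$ for every $\chi\in X$.
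\end{center}
Choose measurable sets $b_i$ representing the Boolean values of the statements $i\in\dot A$, and let $A(s)=\{i:s\in b_i\}$ for $s\in\Omega$. Countable suprema and infima in $\mathbb B_J$ are represented by unions and intersections. Hence $A(s)$ is infinite for almost all $s\in b$ and, for each fixed $\chi\in X$,
\begin{equation}\label{eq.ae}
(\chi(\zeta_i(s)):i\in A(s))\text{ converges to }d\text{ for almost all }s\in b.
\end{equation}
For $k\le i$, let
\[
E_{k,i}=(b\cap b_i)\setminus\bigcup_{k\le j<i}b_j.
\]
This is the set of $s\in b$ for which $i$ is the least element of $A(s)\setminus k$. For each $k$, the sets $E_{k,i}$ $(i\geq k)$ partition $b$ up to a null set.

\emph{Choosing a character.} Let
\[
W_i=\Big\{\chi\in Z:\re\int_{E_{k,i}}\chi(\zeta_i)\,dP\geq\gamma_i\text{ for some }k\le i\Big\}.
\]
By Lemma \ref{lem.bessel}, applied to $i+1$ events, $W_i$ is covered by at most $|F_i|$ balls of radius $\delta_i$. These sets are defined in the ground model, so $(\dagger)$ gives $\chi\in X\setminus\bigcup_iW_i$.

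For $k\in\omega$, let $f_k:\Omega\to[-d,d]$ be equal to $\re\chi(\zeta_i)$ on $E_{k,i}$ for each $i\geq k$, and to $0$ elsewhere. By the choice of $\chi$,
\[
\int_\Omega f_k\,dP=\sum_{i\geq k}\re\int_{E_{k,i}}\chi(\zeta_i)\,dP\le\sum_{i\geq k}\gamma_i=2^{1-k}.
\]
On the other hand, $f_k$ vanishes outside $b$, and by \eqref{eq.ae} it converges to $d$ almost everywhere on $b$. By dominated convergence, the integrals tend to $d\cdot P(b)>0$. This is a contradiction.
\end{proof}

\section{The classification of sequentially compact groups}\label{sec.class}

Let $\mathbf V$ be Laver's model, let $\kappa\geq\omega_2$ be a cardinal, and let $\mathbf W=\mathbf V[r]$, where $r$ is $\mathbb B_\kappa$-generic over $\mathbf V$. In $\mathbf W$ we have $\mathfrak c\geq\kappa$.

\subsection{Precompact groups}

\begin{teo}\label{teo.precompact}
The following holds in $\mathbf W$. Let $G$ be a separable precompact group which is not metrizable, and let $K$ be its completion. Then there is a countably infinite $S\subseteq G$ such that $e\in\overline S\setminus S$ and no injective sequence in $S$ converges in $K$.
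\end{teo}

\begin{proof}
Let $D$ be a countable dense subgroup of $G$. It is infinite, and we identify its underlying set with $\omega$. Since $K$ is not metrizable, Proposition \ref{prop.compact}(3) gives $\omega_1$ continuous irreducible unitary representations of $K$ with distinct characters and a common degree $d$. Let $(\pi_\xi:\xi<\omega_1)$ be their restrictions to $D$. As $D$ is dense in $K$, these are still irreducible and have distinct characters.

The multiplication of $D$ and the sequence $(\pi_\xi:\xi<\omega_1)$ are coded by a subset of $\omega_1$. By Proposition \ref{prop.random}, they belong to $\mathbf M=\mathbf V[r|_I]$ for some $I$ with $|I|\le\omega_1$. Moreover, $\mathbf W$ is a $\mathbb B_J$-generic extension of $\mathbf M$, where $J=\kappa\setminus I$ is infinite. The representations are irreducible in $\mathbf M$ too, since Burnside's criterion is absolute. By Lemma \ref{lem.tame}, in $\mathbf M$ there are a tame set $Z\subseteq\Irr_d(D)$ and an uncountable set $X\subseteq Z\cap\{\chi_{\pi_\xi}:\xi<\omega_1\}$.

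The space $(X,\varrho)$ does not have strong measure zero in $\mathbf M$. Otherwise, by Proposition \ref{prop.random}(1) applied over $\mathbf M$, it would have strong measure zero in $\mathbf W$. Since it is still uncountable there, this would contradict Theorems \ref{teo.jsw} and \ref{teo.carlson}.

Theorem \ref{teo.random}, applied in $\mathbf M$, now gives a sequence $(x_n:n\in\omega)$ in $D$ which satisfies $(\star)$ in $\mathbf W$. From here on we work in $\mathbf W$. Each $\chi\in X$ is continuous for the topology that $D$ inherits from $G$, and $\chi(e)=d$. Therefore
\begin{equation}\label{eq.derived}
\text{no derived sequence of $(x_n:n\in\omega)$ converges to $e$ in $G$.}
\end{equation}
Let $S=\{x_m^{-1}x_n:m<n\}\setminus\{e\}$.

$e$ is in the closure of $S$: by \eqref{eq.derived}, only finitely many $n$ satisfy $x_m^{-1}x_n=e$ for some $m<n$. So the sequence has infinite range. Given a neighborhood $U$ of $e$, take a neighborhood $O$ of $e$ with $O^{-1}O\subseteq U$. Finitely many left translates of $O$ cover $G$, so one of them contains distinct points $x_m,x_n$ with $m<n$. Then $x_m^{-1}x_n\in S\cap U$. In particular, $S$ is infinite.

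No injective sequence in $S$ converges in $K$: suppose that $s_k=x_{m_k}^{-1}x_{n_k}$, with $m_k<n_k$, is such a sequence. By injectivity each value of $n_k$ occurs finitely often, so we may assume that $n_0<n_1<\cdots$. Then
\[
s_k^{-1}s_{k+1}=\big(x_{n_k}^{-1}x_{m_k}x_{m_{k+1}}^{-1}\big)x_{n_{k+1}}
\]
defines a derived sequence converging to $e$, contrary to \eqref{eq.derived}.
\end{proof}

\begin{cor}\label{cor.precompact}
In $\mathbf W$, the following are equivalent for a separable precompact group $G$:

1) $G$ is metrizable;

2) every sequence in $G$ has a subsequence that converges in the completion of $G$;

3) $G$ is sequential.
\end{cor}

\begin{proof}
If $G$ is metrizable, then its completion is compact and metrizable, so 2) and 3) hold. If it is not, take $S$ from Theorem \ref{teo.precompact}. An injective enumeration of $S$ refutes 2). Every convergent sequence with terms in $S$ has finite range, so $S$ is sequentially closed in $G$. It is not closed, and this refutes 3).
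\end{proof}

\subsection{The classification}

\begin{teo}\label{teo.class}
In $\mathbf W$, a topological group is sequentially compact if and only if each of its countable subgroups has compact metrizable closure. In particular, in $\mathbf W$:
\begin{enumerate}
\item the separable sequentially compact groups are exactly the compact metrizable groups;
\item every product of sequentially compact groups is $\omega$-bounded.
\end{enumerate}
\end{teo}

\begin{proof}
The condition is sufficient, since each sequence lies in a countable subgroup. Conversely, let $G$ be sequentially compact and let $H$ be the closure of a countable subgroup. Then $H$ is separable and sequentially compact, hence precompact. By Corollary \ref{cor.precompact} it is metrizable, and therefore compact. This gives (1) and shows that sequentially compact groups are $\omega$-bounded, from which (2) follows.
\end{proof}

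We can now return to the questions of the introduction. We add to them the algebraic classification of separable sequentially compact Abelian groups.

\begin{cor}\label{cor.independence}
Each of the following statements is consistent with an arbitrarily large continuum and fails under CH. Thus, if ZFC is consistent, each of them is independent of ZFC.

1) Every product of sequentially compact groups is countably compact.

2) Every power of a separable sequentially compact group is countably compact.

3) Every separable sequentially compact group is compact.

4) An Abelian group admits a separable sequentially compact group topology if and only if it admits a compact metrizable group topology.
\end{cor}

\begin{proof}
All four hold in $\mathbf W$ by Theorem \ref{teo.class}. Under CH, let $G$ be the group of Theorem \ref{teo.ch}. One of its powers is not countably compact, so 1), 2) and 3) fail. Since $|G|=2^{\mathfrak c}>\mathfrak c$, it admits no compact metrizable topology, so 4) fails.
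\end{proof}

\section{Some comments and questions}

The implication from 3) to 1) in Corollary \ref{cor.precompact} is a conclusion of the kind obtained in \cite{HR}, \cite{Sh1}, \cite{Sh2} and \cite{HS}, by iterations of length $\omega_2$. For that implication, what we add is a different model, in which $\mathfrak c$ can be arbitrarily large. The answers to Questions 1--3 rest on the implication from 2) to 1). Our method depends on unitary representations, so it does not reach the non-precompact groups treated in \cite{HR} and \cite{HS}.

The exponent $2^{\mathfrak c}$ in Theorem \ref{teo.ch} is the least possible when $2^{\omega_1}=\omega_2$, by the theorem of Scarborough and Stone on products of $\omega_1$ factors.

The Borel Conjecture alone does not imply Theorem \ref{teo.class}. It holds in the Mathias model, where the splitting number is $\omega_2$ (see \cite{BJ}). There the group $2^{\omega_1}$ is separable, sequentially compact and not metrizable. Still, the random reals might be avoidable.

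\begin{prob}
Is every separable sequentially compact group metrizable in Laver's model?
\end{prob}

Lemmas \ref{lem.hom} and \ref{lem.thin} handle only countably many compact subgroups at a time. For this reason our counterexample uses CH, whereas $\mathfrak b=\mathfrak c$ suffices for spaces.

\begin{prob}
Does Martin's Axiom, or $\mathfrak b=\mathfrak c$, imply that some product of sequentially compact groups is not countably compact?
\end{prob}

Finally, Theorem \ref{teo.ch} shows that under CH separable sequentially compact Abelian groups can have cardinality $2^{\mathfrak c}$. One may therefore look for an analogue of the classification in \cite{BRT}.

\begin{prob}
Assuming CH, which Abelian groups admit a separable sequentially compact group topology?
\end{prob}

\end{document}
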